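\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{Essential Branched Surfaces and Tight Contaminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\def\intr{\operatorname{int}}
\def\tb{\operatorname{tb}}
\def\id{\operatorname{id}}
\def\bdry{\partial}
\def\reals{\mathbb R}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\T{\mathcal T}

\begin{document}
\maketitle

\begin{abstract}
Eliashberg and Thurston showed that a taut foliation gives rise to tight contact structures. We prove a counterpart for essential laminations, in which contact structures are replaced by the pure contaminations of Oertel and \'Swi\c atkowski. Every closed oriented 3-manifold with an essential lamination contains an essential branched surface carrying pure contaminations of both signs. Every pure contamination carried by an essential branched surface is internally universally tight. If the branched surface is transversely orientable in the universal cover of the manifold, the contamination satisfies Bennequin's inequality there, and so it is tight.
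\end{abstract}

\section{Introduction}\label{Introduction}

Throughout, $M$ is a closed, connected, oriented 3-manifold with universal cover $\tilde M$, and $B\subset M$ is a closed branched surface with generic branch locus. We work with the neighborhood $V(B)$ used in \cite{OS1,OS2}. It is foliated by interval fibers, and collapsing them gives a projection $\pi:V(B)\to B$. Its boundary is divided by inward cusp curves into surfaces transverse to the fibers. These make up the horizontal boundary $\bdry_hV(B)$.

A {\it pure positive contamination} carried by $B$ is a smooth plane field $\xi$ on $V(B)$ which is transverse to the fibers, tangent to $\bdry_hV(B)$, and a positive contact structure in the interior. It need not be transversely orientable. Reversing the orientation of $M$ exchanges positive and negative contaminations.

An {\it overtwisting disc} is a disc $D$ embedded in $M$ such that $\bdry D$ is tangent to $\xi$ and $D$ is transverse to $\xi$ along $\bdry D$. We take $\bdry D$ to be either a curve in $\intr V(B)$ or an essential curve in $\bdry_hV(B)$. The contamination is {\it tight} if it has no overtwisting disc. The interior of $D$ is free to cross the complementary regions, where there is no plane field, so tightness depends on the way $V(B)$ lies in $M$. The contamination is {\it internally universally tight} if it induces a tight contact structure on the universal cover of each component of $\intr V(B)$.

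The branched surface $B$ is {\it essential} \cite{GO,Li} if it fully carries a lamination and the following conditions hold: the horizontal boundary is incompressible in the complement and has no sphere components; the complement is irreducible and has no monogons; there are no discs of contact; and $B$ carries no torus bounding a solid torus. Gabai and Oertel proved that the essential laminations are exactly those fully carried by essential branched surfaces.

We call $B$ {\it even} if its preimage in $\tilde M$ is transversely orientable. Equivalently, each loop in $\bdry V(B)$ which is null-homotopic in $M$ crosses the cusp curves an even number of times. Thus $B$ is even if it is transversely orientable, and also if the components of $\bdry V(B)$ are $\pi_1$-injective in $M$.

\begin{thm}\label{Existence}
If $M$ contains an essential lamination, then it contains an essential branched surface $B$ which carries both a pure positive and a pure negative contamination. If $\lambda$ is a minimal essential lamination other than a closed surface, and $M\ne T^3$, then $B$ can be chosen to fully carry $\lambda$, and to be transversely orientable if $\lambda$ is.
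\end{thm}

\begin{thm}\label{Tightness}
Let $\xi$ be any pure positive contamination carried by an essential branched surface $B$.
\begin{enumerate}
\item[(a)] $\xi$ is internally universally tight.
\item[(b)] Suppose $B$ is even. If $L\subset\tilde M$ is a Legendrian knot in the preimage of $\intr V(B)$, and $L$ has a Seifert surface of genus $g$ in $\tilde M$, then
$$\tb(L)\le 2g-1.$$
In particular $\xi$ is tight, and so is its lift to every cover of $M$.
\end{enumerate}
\end{thm}

The carrying criterion of \cite[Theorem 1.1]{OS1} now gives the following.

\begin{corollary}
An even essential branched surface which has no immersed surfaces of contact, and no negative twisted ones, carries a tight pure positive contamination.
\end{corollary}

Oertel and \'Swi\c atkowski asked in \cite{OS2} for properties of a branched surface which force all the pure contaminations it carries to be tight, in analogy with \cite{GO}. They proved internal universal tightness under restrictive hypotheses on the branch locus, for instance when it consists of disjoint essential curves. They deduced tightness when, in addition, $\bdry V(B)$ is incompressible and $\bdry_hV(B)$ has no disc components. Theorem \ref{Tightness} uses the hypotheses of Gabai and Oertel instead. It allows any branch locus, disc components in $\bdry_hV(B)$, and compressible $\bdry V(B)$. The complementary regions need not be taut sutured manifolds, and $M$ is not assumed to have a taut foliation or a tight contact structure.

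When the complementary regions are products, a pure contamination represents a contact structure on $M$, see \cite{OS2}. In that situation our theorems are close to known results on foliations. Approximation by contact structures is due to Eliashberg and Thurston \cite{ET}, and in low regularity to Bowden \cite{Bo1} and Kazez and Roberts \cite{KR}. Tightness of the approximations is treated in \cite{ET} for taut foliations and in \cite{Co,Bo2} for Reebless ones. See \cite{CF,Ma} for pairs of contact structures transverse to a common flow, and \cite{Li,Za} for criteria for carrying laminations.

We should say what is not proved. When $B$ is not even we obtain only (a), and we do not know whether $\xi$ must be tight in $M$. We also do not extend $\xi$ over the complementary regions, so we do not show that a manifold with an essential lamination has a tight contact structure.

After preliminaries in Section \ref{Essential}, we prove Theorem \ref{Existence} in Section \ref{Construction}. Sections \ref{Routes}--\ref{Proof} contain the proof of Theorem \ref{Tightness}. There we move a given surface into a finite cover of $V(B)$, discard the complementary regions other than balls, and close the cover up to a new manifold with a symplectically semi-fillable contact structure.

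\section{Essential Branched Surfaces}\label{Essential}

Write $V=V(B)$ and $G=\pi_1(M)$. Near a cusp curve, the smooth structure of $V$ is that of $\reals^3$ cut open along the half-plane $\{z=0,\ y\ge0\}$, with vertical fibers. A smooth plane field is smooth in the interior and on each of the two closed half-spaces $\{\pm z\ge0\}$. A fiber is {\it regular} if it misses the cusp curves. A {\it ball} will always mean a complementary region $D^2\times I$, bounded by two discs of $\bdry_hV$. Laminations are taken to have smooth leaves and continuous tangent planes, see \cite{Ca}.

\begin{lemma}\label{Facts}
Let $B$ be essential.
\begin{enumerate}
\item[(1)] $\tilde M\cong\reals^3$. In particular $G$ is not virtually cyclic.
\item[(2)] A closed connected surface carried by $B$ is $\pi_1$-injective and is not a sphere.
\item[(3)] Each component of $\bdry_hV$ is $\pi_1$-injective. Its group is infinite unless it is one of the two discs of a ball.
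\item[(4)] Each closed complementary region of $V$ is $\pi_1$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{GO}, $\tilde M\cong\reals^3$, the laminations carried by $B$ are essential, and their leaves lift to properly embedded planes. This gives (1) and (2).

Now use the usual fibered neighborhood, in which the cusp curves are opened into vertical annuli. Choose a fully carried lamination containing the horizontal boundary. There are no discs of contact, so each horizontal component is $\pi_1$-injective in its leaf, hence in $M$. If it is a disc, then so is the component on the other side of its boundary curve, and by irreducibility the two bound a ball. This is (3).

The vertical annuli of any other region are $\pi_1$-injective by (3), so they lift to strips. The completed complementary regions of the lifted lamination are bounded by proper planes, so they are simply connected. Cutting them along strips leaves simply connected pieces, which gives (4).
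\end{proof}

\begin{lemma}\label{Foliation}
A lamination $\lambda\subset\intr V$ fully carried by $B$ extends to a foliation $\F$ of $V$, transverse to the fibers and tangent to $\bdry_hV$, with smooth leaves and continuous tangent planes. We may suppose that near $\bdry V$ the leaves lie at constant distance from $\bdry_hV$ along the fibers, and that near the cusps they are the planes $z=\mathrm{const}$.
\end{lemma}

\begin{proof}
Give the fibers a smooth length element, equal to $|dz|$ near the cusps. The lamination cuts the fibers into {\it gaps}. Since $\lambda$ is fully carried, a gap either runs from $\lambda$ to $\bdry_hV$, or has both ends on $\lambda$ and contains at most one cusp point. Using a partition of unity, choose a smoothly varying point inside each gap of the second kind. Let it lie on $z=0$ near the cusps, and let it be the midpoint when the gap is short. These points form the {\it middle surface}. It joins $\bdry_hV$ along the cusp curves to form a smooth surface $S$.

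What remains of the fibers consists of segments from $\lambda$ to $S$. Divide each of them at a smoothly varying point, which is at a small constant distance from $S$ near $\bdry V$ and is the midpoint when the segment is short. Foliate the resulting interval bundles by the surfaces which divide the intervals in constant ratio. In a short gap the slope of a new leaf is close to the slopes of $\lambda$ at the ends, so the tangent planes are continuous.
\end{proof}

\section{From Lamination to Contamination}\label{Construction}

In this section we prove Theorem \ref{Existence}. Our choice of $B$ will not involve the orientation of $M$, so it is enough to find a positive contamination.

If $M$ is Haken, the first assertion holds with $B$ a two-sided incompressible surface. Let $\vartheta$ be a closed, non-exact 1-form on $B$. The top cohomology of the operator $d+\vartheta\wedge{}$ vanishes by Poincar\'e duality, so there is a 1-form $\beta$ with $d\beta+\vartheta\wedge\beta>0$. Then $dz+z\vartheta+\beta$ is a positive contact form on $B\times\reals$. In the coordinate $w=1/z$ its kernel is that of $dw-w\vartheta-w^2\beta$. Hence it extends to a pure contamination on $B\times[-\infty,\infty]$.

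If $M$ is not Haken, a minimal sublamination of an essential lamination satisfies the hypotheses of the second assertion. So let $\lambda$ be as in that assertion, with a leaf opened up if it is a foliation. All its leaves are noncompact.

Choose an essential $B$ fully carrying $\lambda$. Finitely many components of the middle surface reach the cusps, and the others are noncompact. Split $V$ along the compact ones. This creates no new carried surfaces or discs of contact. The conditions on the complement persist because $\lambda$ is essential, as in \cite{GO}. So $B$ is still essential.

Every family of gaps between two leaves is now noncompact, and therefore contains arbitrarily short gaps. It follows that a transverse orientation of $\lambda$ orients the fibers of $V$. It also follows that every leaf of $\F|_{\intr V}$ accumulates on $\lambda$. By minimality,
\begin{equation}\label{Dense}
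\text{every leaf of $\F|_{\intr V}$ meets every open fiber segment which meets $\lambda$.}
\end{equation}

Triangulate $B$ by embedded triangles, with the branch locus in the 1-skeleton. Over each edge lies a {\it rectangle} in $V$. Over each triangle $E$ lies a cylinder $E\times I$, with {\it wall} $\bdry E\times I$. An interior point of a rectangle which is not a cusp point lies on exactly two walls. The foliation $\F$ meets each cylinder in discs, called {\it plaques}. A plaque is {\it interior} if it is not the top or bottom of its cylinder.

A {\it connection} is a topological foliation of each rectangle by arcs transverse to the fibers, such that the top, the bottom, and the cusp arc (if there is one) are leaves. It induces a foliation of each wall. An orientation of $I$, together with that of $M$, orients $\bdry E$ and so determines a holonomy map $h_E:I\to I$. The condition $h_E\le\id$ does not depend on the orientation of $I$.

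We use the following result of \cite[Section 7]{OS1}. {\it Suppose that the part of $V$ over a neighborhood of the 1-skeleton has a smooth foliation, transverse to the fibers and tangent to $\bdry_hV$, with $h_E<\id$ on $\intr I$ for all $E$. Then $B$ carries a pure positive contamination.}

We will produce negative holonomy near one attracting curve and spread it along the leaves. This is the strategy of \cite{ET}. Its cellular form, and the use of blow-ups to obtain holonomy, follow \cite{Vo,Bo1,KR}. The additional point here is to keep $\bdry_hV$ invariant while reaching all the way to it. In the rest of this section $\F$ need only be a topological foliation away from $\bdry V$.

\begin{lemma}\label{Attracting}
After blowing up leaves of $\F$ away from $\bdry V$, there are a closed chain of plaques and a fiber segment $J=[a,b]$ with the following properties.
\begin{enumerate}
\item[(1)] Carrying $J$ along the chain sweeps out bands of plaques, away from $\bdry V$, no two of which share a plaque.
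\item[(2)] The holonomy $h$ of the chain is increasing and maps $J$ into $\intr J$.
\item[(3)] Every leaf of $\F|_{\intr V}$ meets $\intr J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $T^3$ has an essential lamination by planes, see \cite{Li}. So some leaf $\ell$ of $\lambda$ is not simply connected. Whenever we select a one-sided leaf, we blow it up and use the boundary leaf instead; see \cite{Di} for blow-ups. Choose an essential embedded cycle $c$ in the graph dual to the plaques of $\ell$. Let $J_0$ be a fiber segment around a point $p\in c$, short enough to satisfy (1) for both directions of $c$. Orient it so that $\lambda$ accumulates on $p$ from above.

Suppose the holonomy of $c$ moves points above $p$ and arbitrarily near it. After reversing $c$ if necessary, we find $b>p$ with $h(b)<b$. If there are no such points, then $c$ lifts to a closed curve $c'$ in another leaf $\ell'$ of $\lambda$, which meets $J_0$ above $p$. This curve is essential in $\ell'$, being homotopic to $c$ in $M$. The free group $\pi_1(\ell')$ acts on an interval so that $c'$ moves some point down. Replace $\ell'$ by the suspension of this action. Again we obtain $b>p$ with $h(b)<b$.

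In the same way, replace $\ell$ by a suspension in which $c$ moves some point $a$ up. Then $J=[a,b]$ satisfies (1) and (2). The map which collapses the blow-ups sends leaves onto leaves, and $\intr J$ contains the preimage of an open segment meeting $\lambda$. So (3) follows from (\ref{Dense}).
\end{proof}

Call a connection {\it admissible} if $h_E\le\id$ for all $E$, and every closed leaf in a wall is the boundary of a plaque. The connection induced by $\F$ is admissible. A plaque is {\it broken} if its boundary is not a leaf of the connection. This is an open condition on plaques. We will break all interior plaques, in four steps. Each step preserves admissibility and leaves broken plaques broken.

\medskip
{\it Step 1.} Choose a homeomorphism $k$ of $J$ which is the identity outside $(h(a),h(b))$, satisfies $k<\id$ in that interval, and has $k(h^2(b))<h^2(a)$. Then
$$kh<hk\quad\text{on }(a,b).$$
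Indeed, if $x\in(h(a),h(b))$ then $kh(x)<h^2(a)<hk(x)$. For the other $x\in(a,b)$ we have $kh(x)<h(x)=hk(x)$.

Let $m$ be the number of plaques in the chain, and put
$$k_i=(1-i/m)\,k+(i/m)\,h^{-1}kh,\qquad 0\le i\le m.$$
These are homeomorphisms of $J$, and $k_i>k_{i+1}$ on $(a,b)$. For $0\le i<m$, compose the holonomy across the $i$-th rectangle met by the chain with $k_i$, in the coordinate carried along from $J$. Do this always in the direction from the left of the chain to its right. In the coordinate carried once around the chain, $k_0$ appears as $k_m$. So the holonomy around the $i$-th band becomes $k_{i+1}^{-1}k_i$, which is greater than $\id$ on $(a,b)$, for a sense of rotation which is the same in all the bands. Exchanging left and right reverses this sense. For one of the two choices the new connection is admissible, and all plaques inside the bands are broken.

\medskip
{\it Step 2.} Let $J'$ be a compact fiber segment in the interior of a rectangle, missing the cusp arc. It lies on the walls over two triangles $E$ and $E'$. Suppose that the plaques over $E$ which meet $J'$ are broken. Modify the connection in a small box around $J'$, so that all leaves crossing the inside of the box in the direction of $\bdry E'$ are pushed slightly down. This breaks the plaques over $E'$ which meet $J'$, and creates no closed leaves on that wall. On the wall over $E$ the push is upward. But there the box is a compact set disjoint from the closed leaves. So a small enough push preserves $h_E\le\id$ and does not change the closed leaves.

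By Lemma \ref{Attracting}(3), any interior plaque $P$ is joined to a plaque broken in Step 1 by a chain of plaques which crosses no cusp arc. Apply the above modification successively along a thin family of parallel chains. This breaks all plaques in a neighborhood of $P$. The neighborhood depends only on $\F$, and not on the modifications made since Step 1.

\medskip
{\it Step 3.} Finitely many interior plaques have a cusp arc in their boundary. Break them using Step 2. Now choose $\delta>0$ so small that the plaques within $\delta$ of these are broken, and that within $2\delta$ of the top, bottom and cusp arc of each rectangle the connection still preserves distance from these arcs. Let $v$ be a smooth vector field on $[0,\infty)$, positive on $(0,\delta)$, zero elsewhere, and flat at $0$.

A component $A$ of $\bdry_hV$ is triangulated by ends of cylinders. Orient it as part of $\bdry V$. It has nonempty boundary, since $\lambda$ has no closed leaf. So $A$ has a real 1-cochain $u$ whose coboundary is $1$ on each triangle. Along each edge $e$ of $A$, compose the holonomy with the time $\epsilon u(e)$ map of $v$, acting on distance from $A$. Do this for every $A$.

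Near an end of a cylinder the holonomy becomes the time $\epsilon$ map of $v$, which has the required sign. Thus the interior plaques at distance less than $\delta$ from the ends are broken. The only other effect is on walls which contain a cusp arc in their interior. It is confined to a compact set disjoint from the closed leaves, and so it is harmless for small $\epsilon$.

\medskip
{\it Step 4.} The interior plaques which are not yet broken form a compact family. Finitely many applications of Step 2 break them all. Now $h_E<\id$ on $\intr I$ for every $E$.

The holonomy across each rectangle is smooth near its ends and near the cusp point. Approximate it uniformly by a diffeomorphism which agrees with it near these points. Then $h_E$ is unchanged near $\bdry I$, and on the remaining compact interval the strict inequality persists. Suspending these diffeomorphisms along thickened edges gives a smooth foliation over a neighborhood of the 1-skeleton. The result quoted from \cite{OS1} completes the proof of Theorem \ref{Existence}. \qed

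\section{Routes in Finite Covers}\label{Routes}

We turn to Theorem \ref{Tightness}. From now on $B$ is an arbitrary essential branched surface, $V$ is one component of $V(B)$, and $\F$ is the foliation of Lemma \ref{Foliation}.

For part (a), let $W$ be the universal cover of $V$. For part (b), let $W$ be a component of the preimage of $V$ in $\tilde M$. In both cases the fibers of $W$ can be oriented. So $W$ is a regular cover of $V_1$, where $V_1$ is $V$ if its fibers can be oriented and is the orienting double cover otherwise. Fix an upward direction in $V_1$. The deck group $\Pi$ of $W\to V_1$ comes with a homomorphism to $G$.

We use two consequences of geometrization, see \cite{AFW}. Fundamental groups of compact 3-manifolds are residually finite \cite{He}, so $\Pi$ is residually finite in both cases. Also, each cyclic subgroup of $G$ is an intersection of subgroups of finite index \cite{Ha}.

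The boundary sphere of a ball lifts to every cover of $V$. We attach a ball to each such lift, and indicate the result by a superscript $+$. A {\it route} is a path made of regular fibers traversed upward, with consecutive fibers joined inside a ball by an arc through its center. It may begin or end at the center of a ball.

An {\it upward trap} is a minimal nonempty set $\T$ of balls such that every regular fiber which begins on a ball of $\T$ ends on a ball of $\T$. Any two balls of a trap are joined by routes in both directions. In a finite cover of $V_1$, every route can be continued until it either reaches an upward trap or ends on a horizontal component which does not belong to a ball. {\it Downward traps} are defined by reversing the fibers, and all statements below have their reversed versions.

\begin{lemma}\label{Trap}
Let $b$ be a ball in an upward trap $\T$ of $V_1$, and let $c$ be a closed route based at $b$. The closed routes based at $b$ represent infinitely many cosets in $G/\langle c\rangle$.
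\end{lemma}

\begin{proof}
Let $H<G$ be the group generated by these routes. If they represent only finitely many cosets, then each route acts on this finite set injectively, hence bijectively. So $H$ preserves the set, and $\langle c\rangle$ has finite index in $H$. It is therefore enough to show that $H$ is not virtually cyclic.

Let $B_1\subset V_1$ be the lifted branched surface. Give a complementary region of $B_1$ in $V_1^+$ the value $1$ if it contains a ball of $\T$, and the value $0$ otherwise. Weight each sector by the value above it minus the value below it. Since $\T$ is a trap, all weights are $0$ or $1$. They satisfy the branch equations, so the sectors of weight $1$ form a closed surface $T$, possibly empty.

The surface $T$ is the frontier of the connected open set $O$ obtained by deleting the closures of the regions of value $0$. A loop in $O$, in general position, crosses $B_1$ only in sectors with balls of $\T$ on both sides. Balls are simply connected, and those in $\T$ are joined by routes in both directions. Hence the loop is homotopic to a product of closed routes and their inverses. Thus $H$ is the image of $\pi_1(O)$.

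If $T$ is empty, then $O=V_1^+$ is a closed manifold covering $M$. So $H$ has finite index in $G$, and Lemma \ref{Facts}(1) applies.

Suppose $T$ is not empty. We claim that $O$ embeds in $M$. This needs proof only if $V_1$ is a double cover. Its involution $\tau$ takes $\T$ to a downward trap. If $\T$ and $\tau\T$ had a ball in common they would coincide, as each consists of the balls joined to that one by routes in both directions. Then all weights would vanish. So they are disjoint, and so are $O$ and $\tau O$, which proves the claim.

A component of $T$, pushed slightly into $O$, is therefore an embedded orientable surface carried by $B$. By Lemma \ref{Facts}(2), $H$ contains the group of a closed surface of positive genus.
\end{proof}

By Lemma \ref{Facts}(3), a horizontal component of $W$ which does not belong to a ball is simply connected and noncompact. Its boundary curves are lines. A {\it patch} is a compact surface $Y\subset\bdry W$ obtained as follows. Choose one compact arc on each of finitely many of these lines. In each horizontal component adjacent to a chosen arc, choose a disc which meets the boundary of that component exactly in the chosen arcs. Then $Y$ is the union of these discs. The empty set is a patch.

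\begin{lemma}\label{Fibers}
Let $K\subset W^+$ be a compact set which contains a patch $Y$ and contains every ball it meets. There are a finite cover $V'=W/\Pi'$ of $V_1$, with $K$ embedded in $V'^+$, and a finite set $\E$ of regular fibers of $V'$ disjoint from $K$, such that:
\begin{enumerate}
\item[(1)] a ball which contains an endpoint of a fiber in $\E$ has such an endpoint in each of its two discs;
\item[(2)] each component of $\bdry_hV'-Y$, other than a disc of a ball, contains an endpoint;
\item[(3)] each upward or downward trap of $V'$ has a ball containing an endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compact path $p$ in $V_1^+$, let $n(p)$ be the finite number of its lifts to $W^+$ which meet $K$. In any intermediate cover, at most $n(p)$ lifts of $p$ meet the image of $K$. Call the other lifts {\it clean}. We describe the upward choices; the downward ones are made in the same way and at the same time.

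In each upward trap of $V_1$ choose a ball $b$ and a nontrivial closed route $c$ based at $b$. By Lemma \ref{Trap} there are closed routes $q_0,\dots,q_{n(c)}$ at $b$ lying in different cosets of $\langle c\rangle$ in $G$.

Let $A$ be a horizontal component of $V_1$ on which fibers begin, not belonging to a ball. Choose a route $p_A$ from a point $a_A\in A$ which ends either on a component not belonging to a ball, or at one of the balls $b$. Let $\mathcal P_A$ be $\{p_A\}$ in the first case and $\{p_Aq_0,\dots,p_Aq_{n(c)}\}$ in the second. Fix $N$ greater than $\sum_{p\in\mathcal P_A}n(p)$ for every $A$.

Enlarge $K$ to a compact set $K_1$ as follows. For each $A$, add a compact connected subset of one lift of $A$, containing $N$ lifts of $a_A$. Next, if a lift $\tilde A$ meets $Y$, then each component $U$ of $\tilde A-Y$ contains a half-line of $\bdry\tilde A$. Hence it contains infinitely many lifts of $a_A$. For each of these finitely many $U$, add a collar in $U$ of its frontier arc, together with paths in $U$ from the collar to $N$ lifts of $a_A$.

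By residual finiteness and the separability of cyclic subgroups, there is a normal subgroup $\Pi'<\Pi$ of finite index with two properties. First, $K_1$ embeds in $V'^+=W^+/\Pi'$. Second, for each trap, the $q_j$ lie in different cosets of $\langle c\rangle$ in $\Pi/\Pi'$.

The lifts of $c$ to $V'^+$ join up into closed routes, which we call circuits. At most $n(c)$ circuits meet $K$. Starting from any lift $b'$ of $b$, the lifts of $q_0,\dots,q_{n(c)}$ end at initial points of lifts of $c$ which belong to different circuits. At least one of these circuits is clean.

An upward trap of $V'$ projects onto an upward trap of $V_1$, so it contains some $b'$. It therefore contains a clean circuit. Select one in each trap.

Now let $U'$ be a component of $\bdry_hV'-Y$ lying over $A$. It contains at least $N$ lifts of $a_A$. If $U'$ is adjacent to $Y$, this is because it contains one of the collars, with its attached paths. Otherwise $U'$ is a whole component of the preimage of $A$, and the claim follows because the cover is regular. By the choice of $N$, there is a lift of $a_A$ in $U'$ from which all the routes of $\mathcal P_A$ lift cleanly. So a clean route starts in $U'$ and either ends on a component not belonging to a ball, or ends on a clean circuit. Select this route, and in the second case the circuit too.

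Let $\E$ consist of the fibers of all the selected routes, upward and downward. Then (2) and (3) hold. A ball which is entered by a selected route is also left by one, and conversely, which is (1).
\end{proof}

\section{Fiber Sums and Gluing}\label{Gluing}

In this section and the next we assume that $V$ has at least one cusp curve. Take $V'$ and $\E$ from Lemma \ref{Fibers}. Add to $V'$ a disjoint copy of $V_1$, and add to $\E$ one fiber over each sector of this copy. Properties (1)--(3) still hold. The only purpose of the copy is to ensure that the surfaces $R_\pm$ below have boundary.

Choose disjoint fibered neighborhoods $D^2\times[0,1]$ of the fibers in $\E$, missing $K$ and the cusps. In each take positively oriented coordinates $(r,\theta,z)$, $r\le1$, with $z$ increasing upward and the radial lines tangent to $\xi$. By \cite[Section 6]{OS1},
$$\xi=\ker(dz+f\,d\theta),$$
where $f$ vanishes for $r=0$ and for $z=0,1$, and $f_r>0$ for $r>0$, $0<z<1$. In particular $f\ge0$.

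Let $\Sigma$ be a compact connected oriented surface of positive genus, with one boundary circle for each fiber in $\E$. Identify collars of these circles with the annuli $\{1/4\le r\le1\}$. Replace the union of the neighborhoods by $\Sigma\times[0,1]$, and call the result $V^\#$.

\begin{lemma}\label{Sum}
Outside $\Sigma\times[0,1]$, the structures $\xi$ and $\F$ agree with a pure positive contamination $\xi^\#$ and a foliation $\F^\#$ on $V^\#$. The foliation is transverse to the fibers and tangent to $\bdry_hV^\#$. It has smooth leaves and continuous tangent planes, and it is smooth near $\bdry V^\#$.
\end{lemma}

\begin{proof}
Choose a 1-form $\sigma$ on $\Sigma$ with $d\sigma>0$, equal to $r\,d\theta$ on the collars. Let $\kappa(r)$ be nondecreasing, equal to $0$ near $r=1/4$ and to $1$ for $r\ge1/2$. Let $\rho(r)$ equal $1$ for $r\le1/2$ and $0$ near $r=1$. Off the collars put $\kappa=0$ and $\rho=1$. Let $\mu(z)$ be smooth, positive on $(0,1)$ and zero at the ends. Define $\xi^\#$ as the kernel of
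$$\alpha=dz+\kappa f\,d\theta+\mu\rho\,\sigma .$$
Let $0<z<1$. Off the collars, $\alpha\wedge d\alpha=\mu\,dz\wedge d\sigma>0$. On a collar we need the $r$-derivative of $\kappa f+\mu\rho r$ to be positive. For $r\le1/2$ it is at least $\mu$. For $r\ge1/2$ it is $f_r+\mu(\rho r)'$. This is positive if we choose $\mu$ with
$$\mu(z)\max|(\rho r)'|<\min_{r\ge1/2,\ \theta}f_r(r,\theta,z)\qquad(0<z<1)$$
on every collar, which is possible.

In $D^2\times[0,1]$ the leaves of $\F$ are graphs $z=u_t(r,\theta)$, where $t$ is the height at the center. Replace them on the collars by the graphs of $(1-\kappa)t+\kappa u_t$, and continue by the surfaces $z=t$. This gives $\F^\#$.
\end{proof}

Call a ball {\it untouched} if it contains no endpoint of a fiber in $\E$. Remove the discs of the untouched balls from $\bdry_hV^\#$. What is left consists of a surface $R_+$ on which fibers end and a surface $R_-$ on which they begin. Orient both by the upward direction.

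By Lemma \ref{Fibers}(1), $R_+$ and $R_-$ have the same boundary curves, and these receive the same orientation from both. By Lemma \ref{Fibers}(2), the surfaces $R_\pm$ and $R_\pm-Y$ are connected. The Poincar\'e--Hopf formula, applied to the upward and downward vector fields, shows that the top and the bottom of $V^\#$ have equal Euler characteristic. Hence $\chi(R_+)=\chi(R_-)$.

A {\it gluing} is an orientation preserving diffeomorphism $\phi:R_+\to R_-$ which near the cusp curves closes up the slit in the local model. Gluings exist by the classification of surfaces. Let $Z$ be the closed oriented manifold obtained from $V^\#$ by identifying $R_+$ with $R_-$ using $\phi$, and identifying the two discs of each untouched ball in the same manner. Similar closures of sutured manifolds appear in \cite{CH,KM}.

There is another description of $Z$. Let $Q$ be $R_+\times[0,1]$ with the intervals over $\bdry R_+$ collapsed. Attach $Q$ to $V^\#$ by the identity on one side and by $\phi$ on the other, and put back the untouched balls. The result is homeomorphic to $Z$, by a map which is the identity on $V^\#$ outside an arbitrarily small neighborhood of $\bdry V^\#$. The next lemma says that $Q$ can take over the role of the discarded complementary regions.

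\begin{lemma}\label{Planar}
Suppose the components of the patch $Y$ are planar. If the genus of $\Sigma$ is large enough, there is a gluing for which every loop in $Y$ is null-homotopic in $Q$.
\end{lemma}

\begin{proof}
Cap off the boundary circles of $Y$ by abstract discs, to get a union of spheres. In each sphere the caps and the cusp arcs form the vertices and edges of a graph. This graph is connected, since its faces are discs. The faces around a cap lie alternately in $R_+$ and $R_-$, so the valences are even.

In each cap, join the ends of the cusp arcs in pairs by disjoint chords. The arcs and chords form circles; choose the chords so that there are as few circles as possible. Suppose some sphere contains more than one. By connectedness, some cap contains chords of different circles, and two such chords face each other across the cap. Reconnecting them joins the two circles, a contradiction.

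So each sphere is divided into two discs. Let $\Delta_\pm$ be the union of those discs which contain $Y\cap R_\pm$. It is obtained from $Y\cap R_\pm$ by attaching polygons, whose sides are alternately frontier arcs of $Y\cap R_\pm$ and chords.

The surface $R_\pm-Y$ is connected. Increasing the genus of $\Sigma$ increases its genus and leaves its boundary unchanged. For large genus we can embed the polygons in its closure, preserving orientation, with the prescribed attaching arcs and with connected complement. To see this, first immerse them as thickened trees. Add handles to remove the crossings, and further handles to connect the complementary pieces. Then apply the classification of surfaces relative to the boundary.

We have thus embedded $\Delta_\pm$ in $R_\pm$, extending the inclusion of $Y\cap R_\pm$, with the chords as proper arcs. The closures of $R_+-\Delta_+$ and $R_--\Delta_-$ are connected and have equal Euler characteristic. Their oriented boundaries are identified, as both consist of the chords and the parts of the cusp curves outside $Y$. So this identification extends to a gluing with $\phi(\Delta_+)=\Delta_-$. The projection $Q\to R_+$ is a homotopy equivalence, and it maps $Y$ into the disjoint union of discs $\Delta_+$.
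\end{proof}

\section{Perturbation and Filling}\label{Filling}

Let $R\subset Z$ be the image of $\bdry_hV^\#$. It is a compact surface, and each of its components has boundary. Choose a smooth upward vector field $X$ on $V^\#$, equal to $\bdry_z$ near the cusps, and use its flow to define the smooth structure of $Z$ along $R$.

The contamination $\xi^\#$ descends to a continuous plane field $\eta$ on $Z$, which is smooth and positive contact on $Z-R$. The foliation $\F^\#$ descends to a foliation $\F_Z$ with smooth leaves and continuous tangent planes. Both plane fields are cooriented by $X$, tangent to $R$, and Lipschitz near $R$. Near $R$ we use coordinates $(x,z)$, where $x$ lies in a slight open extension of $R$ and $X=\bdry_z$.

\begin{lemma}\label{Form}
There is a closed 2-form $\omega$ on $Z$ which is positive on $\eta$ and on $T\F_Z$.
\end{lemma}

\begin{proof}
Write $p\prec q$ if some path from $p$ to $q$ is positively transverse to both plane fields. This relation is open and transitive.

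Let $p$ and $q$ lie in one component of $R$, and let $\gamma(t)$, $0\le t\le1$, be a path between them in $R$. At the point $(\gamma(t),z)$, both plane fields have slope at most $C|z|$ in the direction $\gamma'(t)$, for some constant $C$. Solve $z'=Cz+\epsilon$ with $z(0)=0$. The path $(\gamma(t),z(t))$ is positively transverse to both, and $z(1)\to0$ as $\epsilon\to0$. Therefore
\begin{equation}\label{Slide}
p\prec(q,\delta)\quad\text{for all small }\delta>0.
\end{equation}

Form the directed graph whose vertices are the components of $R$ and whose edges are the regular fibers of $V^\#$. One vertex is the image of $R_\pm$, and the others are untouched balls. From an untouched ball of $V'$, some route leads to a component not belonging to a ball, or to an upward trap. By Lemma \ref{Fibers}(3), the trap contains a ball which is not untouched. So there is a directed path from each vertex to the image of $R_\pm$. Using downward traps, there is also one in the opposite direction. Thus the graph is strongly connected.

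By (\ref{Slide}) it follows that $p\prec q$ for any two interior points of regular fibers. Such points are dense. By openness and transitivity, $p\prec p$ for all $p\in Z$. Hence every point lies on an embedded closed curve positively transverse to both plane fields.

We finish with the usual construction, see \cite{Su}. Take a neighborhood $S^1\times D^2$ of such a curve, in which all the circles $S^1\times\{y\}$ are positively transverse. Pull back a bump area form from $D^2$. The result is closed, nonnegative on both plane fields, and positive on them near the curve. A finite sum of these forms is the required $\omega$.
\end{proof}

\begin{lemma}\label{Perturb}
There are positive contact structures on $Z$, arbitrarily $C^0$-close to $\eta$, which agree with $\eta$ outside any given neighborhood of $R$.
\end{lemma}

\begin{proof}
Write $\eta=\ker\alpha$ with $\alpha(X)=1$. The form $\alpha$ is Lipschitz. Since $R$ has no closed component, it carries a function $s$ without critical points, and a 1-form $\beta_0$ with $ds\wedge\beta_0>0$. Extend them to a neighborhood, independently of $z$. Let $\beta$ be a 1-form supported in the given neighborhood and equal to $e^{ns}\beta_0$ near $R$. There
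$$\alpha\wedge d\beta+\beta\wedge d\alpha
=e^{ns}\left(n\,dz\wedge ds\wedge\beta_0+dz\wedge d\beta_0+\beta_0\wedge d\alpha\right).$$
As $d\alpha$ is bounded, for large $n$ this has a positive lower bound on a neighborhood of $R$. We have $\alpha\wedge d\alpha\ge0$ almost everywhere, with a positive lower bound outside that neighborhood. So for small $\epsilon>0$ the form $\alpha_1=\alpha+\epsilon\beta$ satisfies $\alpha_1\wedge d\alpha_1\ge c>0$ almost everywhere.

Since $\alpha_1$ is continuous and $d\alpha_1$ is bounded, in a chart we have $\alpha_1(p)\wedge d\alpha_1(q)\ge c/2$ for almost all $q$ near $p$. Mollifying $\alpha_1$ changes it uniformly little, and replaces $d\alpha_1$ by an average of nearby values. Cutting off the mollification adds a uniformly small error to the derivative. Doing this in finitely many charts along $R$ gives a smooth positive contact form.
\end{proof}

\begin{lemma}\label{Closed}
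For every gluing, $Z$ has a tight positive contact structure $\zeta$ which agrees with $\eta$ outside any given neighborhood of $R$.
\end{lemma}

\begin{proof}
Take $\omega$ from Lemma \ref{Form}. Take $\zeta$ from Lemma \ref{Perturb}, so close to $\eta$ that $\omega|_\zeta>0$.

By \cite[Theorem 1.2]{Bo1}, see also \cite{KR}, a cooriented foliation of a closed oriented 3-manifold with smooth leaves and continuous tangent planes can be $C^0$-approximated by negative contact structures, unless it is a foliation by spheres or by planes. The foliation $\F_Z$ has a leaf of positive genus. So there is a negative contact structure $\zeta_-$ with $\omega|_{\zeta_-}>0$.

Let $\nu$ be a 1-form with $\nu\wedge\omega>0$. For small $\epsilon>0$, the form $\omega+\epsilon\,d(t\nu)$ on $Z\times[-1,1]$ is symplectic. It is positive on $\zeta$ at $t=1$ and on $\zeta_-$ at $t=-1$. Thus $(Z,\zeta)$ is a boundary component of a weak symplectic filling. It is tight by the theorem of Gromov and Eliashberg, see \cite[Section 3.2]{ET}.
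\end{proof}

\section{Proof of Theorem \ref{Tightness}}\label{Proof}

Suppose first that $V$ has cusp curves.

For (a), let $D\subset\intr W$ be an overtwisted disc. Apply Lemma \ref{Fibers} with $K=D$ and $Y=\emptyset$, and form $Z$ using any gluing. The disc $D$ embeds in $Z-R$. By Lemma \ref{Closed}, a neighborhood of it embeds as a contact manifold in a tight one. This is a contradiction.

For (b), let $W$ be the component which contains $L$, and let $F\subset\tilde M$ be a Seifert surface of genus $g$, in general position. Let $P$ be the component of $F\cap W$ containing $L$. It has genus at most $g$. Its boundary consists of $L$ and a system $C$ of disjoint curves in $\bdry W$.

Choose a patch $Y$ whose arcs contain all crossings of $C$ with cusp lines, and whose discs contain all of $C$ in the adjacent horizontal components. A curve of $C$ which is not in $Y$ either lies on a ball, or lies in a single horizontal component and bounds a disc there. Let $K$ be the union of $P$, $Y$, these discs, and all balls which they meet.

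Each component of $\bdry W$ is a boundary component of a complementary region in $\tilde M$. That region is simply connected by Lemma \ref{Facts}(4). Any two closed curves in its boundary bound in it, and so they have intersection number zero. Therefore the components of $Y$ are planar.

Apply Lemma \ref{Fibers}, and form $Z$ with the gluing of Lemma \ref{Planar}. View $Z$ as the union of $V^\#$, $Q$ and the untouched balls. The surface $P$ embeds in $V^\#$. The balls in $K$ are untouched, and every curve of $C$ is null-homotopic in one of them or in $Q$. By Dehn's lemma and an innermost disc argument, the curves of $C$ bound disjoint discs there. Adding these to $P$ gives a Seifert surface for $L$ in $Z$. It has genus at most $g$, and it induces the same framing of $L$ as $F$ does.

By Lemma \ref{Closed}, $Z$ has a tight contact structure which agrees with $\xi$ near $L$. In a tight contact 3-manifold, the contact framing of a Legendrian knot, measured against a Seifert surface, is at most minus the Euler characteristic of that surface \cite{El}. So $\tb(L)\le2g-1$.

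\medskip
It remains to treat the case where $V$ has no cusps. Then $V$ is an interval bundle over a $\pi_1$-injective closed surface, and $W=\reals^2\times[0,1]$ in both (a) and (b). Any compact subset of $W$ lies in a cylinder $D^2\times[0,1]$. On it $\xi=\ker(dz+f\,d\theta)$, as in Section \ref{Gluing}, with $f/r^2$ smooth and positive for $0<z<1$. The map $(r,\theta,z)\mapsto(\sqrt f,\theta,z)$ embeds the interior of the cylinder in the standard contact space $(\reals^3,\ker(dz+r^2d\theta))$. This gives (a). For (b), take the cylinder to contain $P$. Cap off the curves of $C$, which lie in its top and bottom, and push the resulting surface into the interior. Then apply Bennequin's inequality in $\reals^3$.

Finally, consider an overtwisting disc in $M$, or in a cover of $M$. Its boundary is not an essential curve of the horizontal boundary, by Lemma \ref{Facts}(3). So it lifts to a disc in $\tilde M$ bounded by a Legendrian knot with $\tb=0$. When $B$ is even this contradicts the inequality with $g=0$. \qed

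\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, {\it 3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{Bo1} J. Bowden, {\it Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016); arXiv:1509.07709.

\bibitem{Bo2} J. Bowden, {\it Contact structures, deformations and taut foliations}, Geom. Topol. 20 (2016).

\bibitem{Ca} D. Calegari, {\it Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

\bibitem{Co} V. Colin, {\it Structures de contact tendues sur les vari\'et\'es toro\"\i dales et approximation de feuilletages sans composante de Reeb}, Topology 41 (2002).

\bibitem{CF} V. Colin and S. Firmo, {\it Paires de structures de contact sur les vari\'et\'es de dimension trois}, Algebr. Geom. Topol. 11 (2011).

\bibitem{CH} V. Colin and K. Honda, {\it Constructions contr\^ol\'ees de champs de Reeb et applications}, Geom. Topol. 9 (2005).

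\bibitem{Di} P. Dippolito, {\it Codimension one foliations of closed manifolds}, Ann. of Math. 107 (1978).

\bibitem{El} Y. Eliashberg, {\it Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

\bibitem{ET} Y. Eliashberg and W. Thurston, {\it Confoliations}, University Lecture Series 13, American Mathematical Society, 1998.

\bibitem{GO} D. Gabai and U. Oertel, {\it Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).

\bibitem{Ha} E. Hamilton, {\it Abelian subgroup separability of Haken 3-manifolds and closed hyperbolic $n$-orbifolds}, Proc. London Math. Soc. 83 (2001).

\bibitem{He} J. Hempel, {\it Residual finiteness for 3-manifolds}, in Combinatorial Group Theory and Topology, Ann. of Math. Studies 111, 1987.

\bibitem{KR} W. Kazez and R. Roberts, {\it $C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem{KM} P. Kronheimer and T. Mrowka, {\it Knots, sutures, and excision}, J. Differential Geom. 84 (2010).

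\bibitem{Li} T. Li, {\it Laminar branched surfaces in 3-manifolds}, Geom. Topol. 6 (2002).

\bibitem{Ma} T. Massoni, {\it Taut foliations and contact pairs in dimension three}, preprint, 2024.

\bibitem{OS1} U. Oertel and J. \'Swi\c atkowski, {\it A contamination carrying criterion for branched surfaces}, arXiv:math/0307276.

\bibitem{OS2} U. Oertel and J. \'Swi\c atkowski, {\it Contact structures, $\sigma$-confoliations, and contaminations in 3-manifolds}, arXiv:math/0307177.

\bibitem{Su} D. Sullivan, {\it Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976).

\bibitem{Vo} T. Vogel, {\it On the uniqueness of the contact structure approximating a foliation}, Geom. Topol. 20 (2016).

\bibitem{Za} S. Zannad, {\it A sufficient condition for a branched surface to fully carry a lamination}, arXiv:math/0512082.

\end{thebibliography}
\end{document}
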